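\documentclass{amsart}
\usepackage[english]{babel}
\usepackage{mathtools, amssymb, amsthm}
\usepackage[paper=a4paper, margin=2cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{{\mathbb{R}}}
\newcommand{\C}{{\mathbb{C}}}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\dlog}{dlog}

\begin{document}
\title{Rigidity of Cosmological Wavefunctions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The canonical form of the cosmological polytope of a graph computes the contribution of this graph to the wavefunction of the universe.
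We prove that this contribution is determined by its degree, its growth, the location of its singularities, and its vanishing when the energy of an edge is set to zero.
For trees no further input is needed. For graphs with cycles it suffices to add the Steinmann relations.
We prove the analogous statement for the symbol of the de Sitter wavefunction. This solves the cosmological symbol bootstrap for every graph; it had been carried out for certain graphs with at most four nodes.
Finally, we show that every linear combination of completely monotone functions subject to the corresponding conditions is a Feynman time integral.
\end{abstract}

\maketitle

\section{Introduction}
Let $G=(V,E)$ be a connected graph with $n$ nodes and $m\ge1$ edges. Parallel edges are allowed, but the two ends of an edge are distinct.
We write $\mathbf{x}_v,\mathbf{y}_e$ for the standard basis of $\R^{n+m}$ and $x_v,y_e$ for the coordinates.

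\begin{definition}[\cite{ABP}]
The \emph{cosmological polytope} $P_G$ is the convex hull of the points
\[
p_e=\mathbf{x}_v+\mathbf{x}_w-\mathbf{y}_e,\qquad
p_{e,v}=\mathbf{x}_v-\mathbf{x}_w+\mathbf{y}_e,\qquad
p_{e,w}=-\mathbf{x}_v+\mathbf{x}_w+\mathbf{y}_e,
\]
where $e=\{v,w\}$ runs through $E$. The \emph{wavefunction} of $G$ with respect to a measure $\lambda$ on $(0,\infty)^V$ is
\begin{equation}\label{eq:time}
\Psi_\lambda(x,y)=\int \prod_{v\in V}e^{-x_vt_v}\prod_{e=\{v,w\}\in E}\left(e^{-y_e|t_v-t_w|}-e^{-y_e(t_v+t_w)}\right)d\lambda(t).
\end{equation}
Lebesgue measure gives the \emph{flat space wavefunction} $\psi_G$, and $\prod_v dt_v/t_v$ gives the \emph{de Sitter wavefunction} $\psi_G^{\mathrm{dS}}$.
\end{definition}

Arkani-Hamed, Benincasa and Postnikov \cite{ABP} showed that $\psi_G/\prod_e 2y_e$ is, up to normalization, the rational function which defines the canonical form of $P_G$. The facets of $P_G$ are cut out by linear forms $q_H$, one for each connected subgraph $H$ of $G$, which are called \emph{energies}. Thus
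\begin{equation}\label{eq:numerator}
\psi_G=\frac{g_G\cdot\prod_{e}2y_e}{\prod_H q_H}
\end{equation}
for a polynomial $g_G$, the \emph{numerator} of the canonical form.

\begin{example}\label{ex:edge}
A single edge has the energies $a=x_1+y$, $b=x_2+y$ and $c=x_1+x_2$, and
\[
\psi_G=\frac{2y}{abc}=\frac1{ac}+\frac1{bc}-\frac1{ab}.
\]
Up to a scalar, no other linear combination of these three fractions vanishes at $y=0$.
\end{example}

The purpose of this paper is to show that this uniqueness persists for every graph, and also for transcendental wavefunctions.

\subsection{Physical perspective}
The variables $t_v$ in \eqref{eq:time} are the times at which particles interact, and $\lambda$ records the expansion of the universe. These times are not observed. Cosmological polytopes were introduced in order to find rules which single out the wavefunction without referring to them \cite{ABP}. Arkani-Hamed, Figueiredo, Glew and Vaz\~ao \cite{AFGV} recently recovered the time integral from the dual of $P_G$. The complementary question is which properties of a function force it to be a wavefunction. If $G$ has cycles, we always mean the integrand of the remaining integration over loop momenta.

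Three properties are natural candidates. The physical singularities lie on the hyperplanes $q_H=0$. The function vanishes in each \emph{soft limit} $y_e=0$. Finally, it satisfies the \emph{Steinmann relations} \cite{BMV}, which forbid a double singularity along two overlapping subgraphs.

Paranjape, Skowronek, Spradlin, Volovich and Weng \cite{PSSVW} tested such conditions on the symbol of $\psi^{\mathrm{dS}}_G$ for paths and cycles with $n\le4$, by solving linear systems, and found a unique solution. For cycles they needed cluster adjacency, a strengthening of the Steinmann relations. For paths it was redundant, and they ask whether this remains true for all $n$ \cite[Section 3.5]{PSSVW}. Capuano, Ferro, {\L}ukowski, Palazio and Zhang \cite{CFLPZ} determined the symbol for trees with $n\le 4$ from a stronger form of adjacency and a prescribed discontinuity, and proposed to extend the bootstrap to loops.

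In flat space, Li and Rodina \cite{LR} showed that the wavefunction of a tree is fixed by its hidden zeros, within an ansatz whose terms contain only compatible poles. Other reconstructions take the scattering amplitude \cite{Ben18} or the cutting rules \cite{JPS} as input. The model for all of these statements is the uniqueness theorem of Arkani-Hamed, Rodina and Trnka for amplitudes \cite{ART}; see \cite{YM} for a recent analogue for gluon and graviton wavefunctions.

\subsection{Combinatorial perspective}
K\"uhne and Monin \cite{KM} described all faces of $P_G$, with the numerator $g_G$ as one of their motivations. The usual way to constrain $g_G$ is to let it vanish where facet hyperplanes meet outside of the polytope. This involves intersections of many codimensions, which were studied by Benincasa and Torres Bobadilla \cite{BT}.

We use a different feature of the face structure, namely the faces which avoid all vertices $p_{e,v}$. We decompose a function according to the spaces of energies on which its terms depend. The soft limits force one of these spaces to cut out such a face. For a tree, or in the presence of the Steinmann relations, only one space of dimension at most $n$ can do so.

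\subsection{Our contribution}
Section~\ref{sec:separating} contains the combinatorial statement just described. We apply it in three settings. In each of them the Steinmann relations are assumed only if $G$ is not a tree.

In Section~\ref{sec:canonical} we characterize the canonical form. Up to a scalar, $\psi_G$ is the only homogeneous rational function of degree $-n$ which has poles only on the facet hyperplanes, stays bounded at infinity in every direction, and vanishes in all soft limits (Theorem~\ref{thm:flat}). Neither the orders of the poles nor any residues are prescribed. This yields a description of $g_G$ in which only intersections of two facet hyperplanes occur, and none for trees.

In Section~\ref{sec:symbols} we solve the symbol bootstrap. Up to a scalar, the symbol of $\psi^{\mathrm{dS}}_G$ is the only symbol of weight $n$ in the cosmological alphabet whose first letters are energies and which vanishes in all soft limits (Theorem~\ref{thm:symbol}). For paths this answers the question of \cite{PSSVW}. There is no solution of smaller weight, even if all linear forms are admitted as letters. In weight $k\ge n$, the solutions with at most $n$ independent letters per word form a space of dimension
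\[
\binom{k-1}{n-1},
\]
which is spanned by the terms of the expansion of power-law cosmologies around de Sitter space.

In Section~\ref{sec:time} we derive the time integral itself. Suppose that a linear combination of completely monotone functions, each of at most $n$ energies, vanishes in all soft limits. Then it equals $\Psi_\lambda$ for a unique measure $\lambda$ (Theorem~\ref{thm:time}). Here the Steinmann relations are imposed term by term.

\section{Preliminaries}
A \emph{tube} is a non-empty connected subgraph $H=(V_H,E_H)$ of $G$, not necessarily induced. Two tubes are \emph{compatible} if they have no common node or if one contains the other. Otherwise they \emph{overlap}.

We use the following basis of the space of linear forms, as in \cite{CFLPZ,AFGV}:
\[
a_v=x_v+\sum_{e\ni v}y_e\quad(v\in V),\qquad a_e=-2y_e\quad(e\in E).
\]
For $U\subseteq V\sqcup E$ put $a_U=\sum_{i\in U}a_i$. The \emph{energy} of a tube $H$ is $q_H=a_{V_H\sqcup E_H}$.

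\begin{theorem}[\cite{ABP}]
The facets of $P_G$ are the sets $F_H=P_G\cap\{q_H=0\}$, where $H$ is a tube.
\end{theorem}

We will need the values
\begin{equation}\label{eq:values}
q_H(p_{e,v})=\begin{cases}2&\text{if } v\in V_H \text{ and } e\notin E_H,\\0&\text{otherwise,}\end{cases}
\qquad\qquad
y_f(p_{e,v})=\begin{cases}1&\text{if } f=e,\\0&\text{otherwise.}\end{cases}
\end{equation}
Angle brackets denote complex spans, and for a set $\cT$ of tubes we abbreviate $\langle\cT\rangle=\langle q_H: H\in\cT\rangle$. Let $\cT_0$ be the set of the $n$ tubes which consist of a single node, and let $W_0=\langle\cT_0\rangle=\langle a_v:v\in V\rangle$. No other tube has its energy in $W_0$.

The coefficients of the $x_v$ in an energy are $0$ or $1$, and not all are $0$. Hence two energies which become proportional on $y_e=0$ differ by a real multiple of $y_e$.

\begin{lemma}\label{lem:plane}
If $H$ and $K$ overlap, then $q_H$ and $q_K$ are the only non-zero forms $a_U$ in $\langle q_H,q_K\rangle$.
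\end{lemma}
\begin{proof}
Each of $\alpha$, $\beta$ and $\alpha+\beta$ is a coefficient of $\alpha q_H+\beta q_K$ in the basis $(a_i)$. So all three lie in $\{0,1\}$.
\end{proof}

Let $C_G\subset\R^{n+m}$ be the open cone on which all energies are positive. It contains the point $z_0=\sum_v\mathbf{x}_v$, which lies on all hyperplanes $y_e=0$.
For $A\subseteq E$ and $t\in(0,\infty)^V$ consider the linear form
\[
\ell_{A,t}=\sum_{v\in V}t_va_v+\sum_{e=\{v,w\}\in A}\min(t_v,t_w)\,a_e .
\]
Since $|t_v-t_w|=t_v+t_w-2\min(t_v,t_w)$, the integrand of \eqref{eq:time} equals
\begin{equation}\label{eq:expand}
\prod_{v\in V}e^{-a_vt_v}\prod_{e=\{v,w\}\in E}\left(e^{-a_e\min(t_v,t_w)}-1\right)=\sum_{A\subseteq E}(-1)^{m-|A|}e^{-\ell_{A,t}}.
\end{equation}
Part (ii) of the next statement is the known expansion of $\psi_G$ into tubings, see \cite{Glew,Dun,AFGV}.

\begin{proposition}\label{prop:expand}\phantom{a}
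\begin{enumerate}
\item[(i)] For all $A$ and $t$ we have $\ell_{A,t}=\sum_{H\in\cN}s_Hq_H$ with $s_H>0$, where $\cN=\cN(A,t)$ is a set of at most $n$ pairwise compatible tubes. Moreover, $\cN=\cT_0$ if and only if $A=\emptyset$.
\item[(ii)] The function $\psi_G$ is a linear combination of fractions $1/\prod_{H\in\cN}q_H$, where $\cN$ is a set of $n$ pairwise compatible tubes. The coefficient for $\cN=\cT_0$ is $(-1)^m$.
\end{enumerate}
\end{proposition}
\begin{proof}
For $r>0$ let $G_r$ be the subgraph of $(V,A)$ induced on $\{v: t_v\ge r\}$. Let $\cN$ be the set of all connected components of all $G_r$, and let $s_H$ be the length of the interval of those $r$ for which $H$ is a component of $G_r$. Integrating the sum of the energies of the components of $G_r$ over $r$ gives the formula in (i). The components are pairwise compatible, and each of them is the component $H_v$ of $v$ in $G_{t_v}$ for some node $v$. Some component contains an edge if and only if $A\neq\emptyset$. This proves (i).

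For (ii) we may assume that $t$ has distinct coordinates. Then the $H_v$ are distinct, and $v$ is the only node of $H_v$ which lies in no smaller member of $\cN$. We have $t_v=\sum_{H\supseteq H_v}s_H$, which is a unitriangular substitution. If a node $u$ outside of $H_v$ is joined to $H_v$ by an edge of $A$, then $H_u\supsetneq H_v$. Hence every $s\in(0,\infty)^{\cN}$ defines by this substitution a point $t$ with the same set $\cN$. The integral of $e^{-\ell_{A,t}}$ over these points is $1/\prod_{H\in\cN}q_H$.
\end{proof}

Since $\sum_v t_v\le n\sum_H s_H$, part (i) shows that every term of \eqref{eq:expand} decays exponentially in $t$, locally uniformly on $C_G$.

\section{Separating sets of facets}\label{sec:separating}

\subsection{Small separating sets}
\begin{definition}
A set $\cT$ of tubes \emph{separates} the edge $e=\{v,w\}$ if the face $\bigcap_{H\in\cT}F_H$ contains neither $p_{e,v}$ nor $p_{e,w}$. It is \emph{separating} if it separates all edges.

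We call $\cT$ a \emph{Steinmann set} if for every $H\in\cT$ the space $\langle\cT\rangle$ is spanned by the energies of those members of $\cT$ which are compatible with $H$.
\end{definition}

By \eqref{eq:values}, the set $\cT$ is separating if and only if for every edge $e$ and each end $v$ of $e$, some member of $\cT$ contains $v$ but not $e$. Every set of pairwise compatible tubes is a Steinmann set.

\begin{proposition}\label{prop:small}
Let $\cT$ be a separating set with $\dim\langle\cT\rangle\le n$. If $G$ is a tree, or if $\cT$ is a Steinmann set, then $\cT=\cT_0$.
\end{proposition}
\begin{proof}
Every node lies on an edge, and hence in some member of $\cT$.
\begin{description}
\item[Case 1] Let $G$ be a tree. It suffices to show that no member of $\cT$ contains an edge. Suppose that $K\in\cT$ contains the edge $e$, and root $G$ at an end $r$ of $e$. Choose $H_r\in\cT$ which contains $r$ but not $e$. For $v\ne r$ choose $H_v\in\cT$ which contains $v$ but not the edge from $v$ to its parent. All other nodes of $H_v$ are descendants of $v$. So the coefficients of the $a_u$, $u\in V$, in the $n$ forms $q_{H_v}$ form a unitriangular matrix, and these forms are independent. For $v\neq r$ the tube $H_v$ does not contain $r$. Hence none of the $n$ forms involves $a_e$, while $q_K$ does. Thus $\dim\langle\cT\rangle\ge n+1$, a contradiction.

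\item[Case 2] Let $\cT$ be a Steinmann set. Fix a node $v$, and let $H$ be minimal under inclusion among the members of $\cT$ containing $v$. Suppose that $H$ is not the single node $v$. Then it contains an edge $e$ at $v$. If $K\in\cT$ is compatible with $H$ and contains $v$, then $K\supseteq H$ by minimality, so $K$ contains $e$. Therefore $q_K(p_{e,v})=0$ for all $K\in\cT$ which are compatible with $H$. These energies span $\langle\cT\rangle$, so $\cT$ does not separate $e$, a contradiction. Hence $\cT\supseteq\cT_0$. Comparing dimensions gives $\langle\cT\rangle=W_0$, and so $\cT=\cT_0$.\qedhere
\end{description}
\end{proof}

\subsection{Soft limits}
We will split a function into components and record the set of singularities of each component. If the function vanishes at $y_e=0$, then these singularities have to cancel there. The following definition expresses this.

\begin{definition}\label{def:soft}
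A \emph{soft system} is a finite collection $\Sigma$ of non-empty sets of tubes, with pairwise distinct spans, which has the following property. Whenever $\cT\in\Sigma$, $H\in\cT$ and $e$ is an edge with $y_e\notin\langle\cT\rangle$, there are $\cT'\in\Sigma\setminus\{\cT\}$ and $H'\in\cT'$ such that
\[
\langle\cT'\rangle+\C y_e=\langle\cT\rangle+\C y_e\qquad\text{and}\qquad q_{H'}-q_H\in\R y_e .
\]
\end{definition}

\begin{theorem}\label{thm:soft}
Every non-empty soft system has a separating member.
\end{theorem}
\begin{proof}
Fix an edge $e=\{v,w\}$. Call two members \emph{$e$-equivalent} if they have the same space $M=\langle\cT\rangle+\C y_e$. We claim that every $e$-equivalence class has a member which separates $e$.

Suppose that some class has none. Let $M_v$ and $M_w$ be the subspaces of forms in $M$ which vanish at $p_{e,v}$ and at $p_{e,w}$, respectively. By \eqref{eq:values}, both are complements of $\C y_e$ in $M$. The span of a member of the class lies in $M_v$ or $M_w$ and has codimension at most one in $M$, so it equals $M_v$ or $M_w$. By symmetry we may assume that a member $\cT$ has span $M_v$. Let $H\in\cT$, and take $\cT'$ and $H'$ as in Definition~\ref{def:soft}. Then $\langle\cT'\rangle=M_w\neq M_v$. Write $q_{H'}=q_H+cy_e$. All energies are non-negative on $P_G$, so
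\[
0\le q_{H'}(p_{e,v})=c\qquad\text{and}\qquad 0=q_{H'}(p_{e,w})=q_H(p_{e,w})+c\ge c.
\]
Thus $c=0$ and $q_H\in M_w$. This holds for all $H\in\cT$, so $M_v\subseteq M_w$. But these are distinct spaces of the same dimension. This contradiction proves the claim.

For an edge $f\ne e$, the form $y_e$ vanishes at both vertices $p_{f,u}$. Hence $e$-equivalent members separate the same edges $f\neq e$. Now start with any member and go through the edges one at a time. At the edge $e$, replace the current member by an $e$-equivalent one which separates $e$. The last member is separating.
\end{proof}

Together with Proposition~\ref{prop:small} this gives the statement which we will apply.

\begin{corollary}\label{cor:soft}
Let $\Sigma$ be a non-empty soft system whose members have spans of dimension at most $n$. If $G$ is a tree, or if all members are Steinmann sets, then $\cT_0\in\Sigma$.
\end{corollary}

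\section{Canonical forms}\label{sec:canonical}

\subsection{Proper fractions}
In this subsection we consider rational functions on a finite-dimensional complex vector space whose denominators are products of linear forms. The \emph{poles} of such a function are the linear factors of its reduced denominator, up to scalars.

\begin{definition}
A rational function $\Phi$ is \emph{proper} if for every vector $h$ and for generic $z$, the function $\Phi(z+sh)$ is bounded as $s\to\infty$.
\end{definition}

The next lemma is a form of the description of the external zonotopal space \cite{PSS,AP,HR}.

\begin{lemma}\label{lem:proper}
Let $N$ be a polynomial and let $\ell_1,\dots,\ell_r$ be non-zero linear forms, possibly repeated. Then $\Phi=N/(\ell_1\cdots\ell_r)$ is proper if and only if it is a linear combination of the fractions $1/\prod_{i\in I}\ell_i$ with $I\subseteq\{1,\dots,r\}$.
\end{lemma}
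\begin{proof}
These fractions are proper. For the converse, note that $\Phi$ is proper if and only if
\begin{equation}\label{eq:degree}
\deg_sN(z+sh)\le\#\{i:\ell_i(h)\ne0\}\qquad\text{for all } z \text{ and } h.
\end{equation}
We use induction on $r$. For $r=0$, condition \eqref{eq:degree} says that $N$ is constant. Otherwise we may assume that $\ell_1=\dots=\ell_j$ and that no other $\ell_i$ is proportional to $\ell_1$. Applying \eqref{eq:degree} to $z,h\in\ker\ell_1$ shows that the restriction of $\ell_1^j\Phi$ to $\ker\ell_1$ is proper. By induction it is the restriction of a sum $\Theta=\sum_I c_I/\prod_{i\in I}\ell_i$ over $I\subseteq\{j+1,\dots,r\}$. Then $\Phi-\Theta/\ell_1^j$ is proper and can be written with denominator $\ell_2\cdots\ell_r$, so the induction hypothesis applies again.
\end{proof}

For a space $W$ of linear forms let $R_W$ be the span of all fractions $1/(\ell_1\cdots\ell_k)$ with $\langle\ell_1,\dots,\ell_k\rangle=W$. In particular $R_0=\C$. The direct sum decomposition in the next lemma is due to Terao \cite{Ter}. We write $\Phi_W$ for the component of $\Phi$ in $R_W$.

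\begin{lemma}\label{lem:components}\phantom{a}
\begin{enumerate}
\item[(i)] The sum of the spaces $R_W$ is direct, and the poles of a non-zero element of $R_W$ span $W$.
\item[(ii)] Let $\Phi\in\bigoplus_W R_W$, let $\ell$ be a linear form and let $\ell(h)=1$. For $z\in\ker\ell$ expand $\Phi(z+sh)=\sum_j\Phi^{(j)}(z)s^j$ at $s=0$. For $j<0$, the components of $\Phi^{(j)}$ are the functions $(\Phi_W)^{(j)}\in R_{W/\langle\ell\rangle}$ with $\ell\in W$.
\item[(iii)] Every pole of a component $\Phi_W$ is a pole of $\Phi$.
\end{enumerate}
\end{lemma}
\begin{proof}
On a generic line with direction $h$, an element of $R_W$ is constant if $W$ vanishes at $h$, and tends to zero otherwise. Suppose that $\sum_W\Phi_W=0$ and that $W$ is minimal with $\Phi_W\neq0$. Taking the limit in a generic direction annihilated by $W$ gives $\Phi_W=0$, a contradiction. Next suppose that the poles of an element of $R_W$ span a proper subspace of $W$. Choose $h$ which is annihilated by the poles but not by $W$. On a generic line with direction $h$ the element is a polynomial which tends to zero, so the element vanishes. This proves (i).

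For (ii), a fraction in $R_W$ with $\ell\notin W$ has no negative powers of $s$. If $\ell\in W$, we expand each factor $\ell'$ which is not proportional to $\ell$ as $1/\ell'(z+sh)=\sum_{i\ge0}(-s\ell'(h))^i/\ell'(z)^{i+1}$. So all coefficients lie in $R_{W/\langle\ell\rangle}$, and distinct spaces $W\ni\ell$ have distinct quotients. Part (iii) follows from (i) and (ii).
\end{proof}

\subsection{The flat space wavefunction}
Let $\Phi$ be a rational function whose denominator is a product of energies, possibly repeated. We say that $\Phi$ satisfies the \emph{Steinmann relations} if for all overlapping $H$ and $K$ it is a sum of two such functions, one without the pole $q_H$ and one without the pole $q_K$. For simple poles this means that the double residue along $q_H=q_K=0$ vanishes.

\begin{theorem}\label{thm:flat}
Let $\Phi$ be a non-zero homogeneous rational function of degree at least $-n$. Then $\Phi$ is a scalar multiple of $\psi_G$ if and only if the following conditions hold.
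\begin{enumerate}
\item[(i)] The function $\Phi$ is proper, and its denominator is a product of energies, possibly repeated.
\item[(ii)] It vanishes on $y_e=0$ for every edge $e$.
\item[(iii)] If $G$ is not a tree, then $\Phi$ satisfies the Steinmann relations.
\end{enumerate}
\end{theorem}
\begin{proof}
The function $\psi_G$ satisfies (ii) by \eqref{eq:time}, and it satisfies (i) and (iii) by Proposition~\ref{prop:expand}.

Conversely, let $\Phi$ satisfy the three conditions and have degree $-k$. By Lemma~\ref{lem:proper} it is a linear combination of fractions $1/(q_{H_1}\cdots q_{H_k})$. It is not constant by (ii), so $1\le k\le n$. Hence $1\le\dim W\le n$ for all non-zero components $\Phi_W$. The component $\Phi_{W_0}$ is zero if $k<n$, and it is a multiple of $1/\prod_va_v$ if $k=n$. By Proposition~\ref{prop:expand} we can remove this component by subtracting a multiple of $\psi_G$. The three conditions are linear, so it suffices to show that $\Phi_{W_0}=0$ implies $\Phi=0$.

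For $\Phi_W\neq0$ let $\cT_W$ be the set of tubes whose energies are poles of $\Phi_W$. Then $\langle\cT_W\rangle=W$ by Lemma~\ref{lem:components}~(i). Let $\Sigma$ be the collection of these sets.
\begin{description}
\item[Claim 1] \emph{$\Sigma$ is a soft system.}
Let $H\in\cT_W$ and $y_e\notin W$. Restriction to $y_e=0$ maps each $\Phi_{W'}$ into the summand indexed by the image of $W'$ modulo $y_e$. By (ii) and Lemma~\ref{lem:components}~(i), the restrictions of the $\Phi_{W'}$ with $W'+\C y_e=W+\C y_e$ add up to zero. The function $\Phi_W$ depends only on the forms in $W$, and restriction is injective on $W$. So the restriction of $\Phi_W$ still has the pole $q_H$. Hence the restriction of another summand $\Phi_{W'}$ has this pole too. It comes from a pole $q_{H'}$ of $\Phi_{W'}$, and then $q_{H'}-q_H\in\R y_e$.

\item[Claim 2] \emph{If $\Phi$ satisfies the Steinmann relations, then every $\cT_W$ is a Steinmann set.}
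Let $H\in\cT_W$ and expand along $\ell=q_H$ as in Lemma~\ref{lem:components}~(ii). Choose $j<0$ with $(\Phi_W)^{(j)}\ne0$. The poles of this function span $W/\langle q_H\rangle$. Each of them is the restriction to $\ker q_H$ of an energy $q_K$ with $K\in\cT_W$, and it is a pole of $\Phi^{(j)}$ by parts (ii) and (iii) of the lemma. Suppose that $K$ overlaps $H$. Write $\Phi=\Theta_1+\Theta_2$, where $\Theta_1$ lacks the pole $q_H$ and $\Theta_2$ lacks the pole $q_K$. Then $\Phi^{(j)}=\Theta_2^{(j)}$. By Lemma~\ref{lem:plane}, no pole of $\Theta_2$ restricts to a non-zero multiple of $q_K$ on $\ker q_H$, which is a contradiction. So $W$ is spanned by $q_H$ and the energies of members of $\cT_W$ compatible with $H$.
\end{description}
Since $\cT_0\notin\Sigma$, Corollary~\ref{cor:soft} shows that $\Sigma$ is empty, that is, $\Phi=0$.
\end{proof}

For the numerator of the canonical form this reads as follows.

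\begin{corollary}\label{cor:numerator}
Let $r$ be the number of facets of $P_G$. Up to a scalar, $g_G$ is the only non-zero homogeneous polynomial $g$ of degree at most $r-n-m$ with the following properties.
\begin{enumerate}
\item[(i)] On every line with direction $h$, the degree of $g\cdot\prod_ey_e$ is at most the number of tubes $H$ with $q_H(h)\neq0$.
\item[(ii)] If $G$ is not a tree, then $g$ vanishes on $\{q_H=q_K=0\}$ for all overlapping $H$ and $K$.
\end{enumerate}
\end{corollary}
\begin{proof}
If $g$ has these properties, then by \eqref{eq:degree} the function $g\prod_ey_e/\prod_Hq_H$ satisfies the conditions of Theorem~\ref{thm:flat}. Conversely, $g_G$ satisfies (i) because $\psi_G$ is proper. For overlapping $H$ and $K$, Proposition~\ref{prop:expand} shows that $g_G\prod_ey_e$ lies in the prime ideal $(q_H,q_K)$. This ideal contains no $y_e$ by Lemma~\ref{lem:plane}, so it contains $g_G$.
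\end{proof}

\begin{example}
For the path with three nodes we have $r=6$, so $g$ is linear. In the coordinates $(x_1,x_2,x_3,y_1,y_2)$ consider the directions
\[
(1,-1,0,1,0),\qquad(0,-1,1,0,1),\qquad(1,0,-1,-1,1),\qquad(-1,0,-1,1,1).
\]
The numbers of energies which do not vanish at them are $1,1,2,2$. These are already the degrees of $y_1y_2$ in these directions. So $g$ vanishes at all four points, and it is a multiple of $x_1+2x_2+x_3+y_1+y_2$. Without properness every linear form would give a solution.
\end{example}

\section{Symbols}\label{sec:symbols}

\subsection{General symbols}
A \emph{letter} is a non-zero linear form up to a scalar. A \emph{symbol} of weight $k\geq1$ is a finite linear combination $S=\sum c_{\ell_1\dots\ell_k}\,\ell_1\otimes\dots\otimes\ell_k$ of words in letters which is \emph{integrable}. This means that
\begin{equation}\label{eq:integrable}
\sum_{\ell_i,\ell_{i+1}}c_{\ell_1\dots\ell_k}\,\dlog\ell_i\wedge\dlog\ell_{i+1}=0
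\end{equation}
for each $i<k$ and each choice of the remaining letters. The \emph{words of $S$} are those with non-zero coefficient. The \emph{rank} of a word is the dimension of the span of its letters. We consider the following conditions.
\begin{enumerate}
\item[(S1)] The first letter of every word of $S$ is an energy.
\item[(S2)] For every edge $e$, omitting the words which contain the letter $y_e$ and setting $y_e=0$ in the others gives zero.
\item[(S3)] If $G$ is not a tree, then the first two letters of a word of $S$ never span $\langle q_H,q_K\rangle$ for overlapping $H$ and $K$.
\end{enumerate}

The \emph{cosmological alphabet} $\cA_G$ consists of the forms $a_U$ for which $U\subseteq V\sqcup E$ is non-empty and connected under incidence. For paths and cycles these are the cluster variables used in \cite{PSSVW}, including the spurious letters $y_e$. By Lemma~\ref{lem:plane}, for this alphabet (S3) only forbids words which begin with $q_H\otimes q_K$ for overlapping $H$ and $K$. This is the Steinmann condition on the first two entries, and it is implied by cluster adjacency.

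Let $S_W$ be the part of $S$ formed by the words whose letters span $W$. If $\ell$ and $\ell'$ span a plane $U$, then the coefficients of $\dlog\ell\wedge\dlog\ell'$ lie in $R_U$. By Lemma~\ref{lem:components}~(i), equation \eqref{eq:integrable} therefore remains true if we sum only over the pairs which span a given plane. In particular, each $S_W$ is a symbol.

\begin{lemma}\label{lem:first}
The first letters of the words of a symbol span the same space as all of their letters.
\end{lemma}
\begin{proof}
Otherwise there is a vector $h$ at which all first letters vanish, but not all letters. Let $i+1\ge2$ be the first position at which some word has a letter not vanishing at $h$. Fix the letters of this word outside of the positions $i$ and $i+1$, and contract \eqref{eq:integrable} with $h$. We obtain
\[
\sum_{\ell'}\frac{\ell'(h)}{\ell'}\sum_\ell c_{\dots\ell\ell'\dots}\,\dlog\ell=0,
\]
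where all $\ell$ which occur vanish at $h$. On a generic line with direction $h$, the inner sums have constant coefficients, and the non-zero functions $\ell'(h)/\ell'$ have distinct poles. So the inner sum is zero whenever $\ell'(h)\neq0$. The forms $\dlog\ell$ are linearly independent, and hence our word has coefficient zero, a contradiction.
\end{proof}

The next statement makes no assumption on the alphabet.

\begin{theorem}\label{thm:general}
Let $S$ be a non-zero symbol which satisfies \textup{(S1)--(S3)} and whose words have rank at most $n$. Then $S_{W_0}\neq0$. In particular, no non-zero symbol of weight less than $n$ satisfies \textup{(S1)--(S3)}.
\end{theorem}
\begin{proof}
For $S_W\ne0$ let $\cT_W$ be the set of tubes whose energies are first letters of $S_W$. By (S1) and Lemma~\ref{lem:first} we have $\langle\cT_W\rangle=W$. By Corollary~\ref{cor:soft} it suffices to prove two claims.
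\begin{description}
\item[Claim 1] \emph{The sets $\cT_W$ form a soft system.}
Let $H\in\cT_W$ and $y_e\notin W$, and take a word of $S_W$ which begins with $q_H$. It does not contain the letter $y_e$. By (S2), another word of $S$ has the same restriction to $y_e=0$. Let $W'$ be its span and $q_{H'}$ its first letter. Then $W'+\C y_e=W+\C y_e$ and $q_{H'}-q_H\in\R y_e$. Restriction is injective on $W$ and the two words differ, so $W'\neq W$.

\item[Claim 2] \emph{If $G$ is not a tree, then every $\cT_W$ is a Steinmann set.}
This is clear in weight one, so let the weight be at least two. Let $H\in\cT_W$. Take the words of $S_W$ which begin with $q_H$ and delete their first letter. The result is a non-zero symbol. By Lemma~\ref{lem:first}, the space $W$ is therefore spanned by $q_H$ and the letters $\ell\neq q_H$ for which $S_W$ has a word $q_H\otimes\ell\otimes\ell_3\otimes\dots\otimes\ell_k$.

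Fix such a word. Consider the words of $S$ which end in $\ell_3\otimes\dots\otimes\ell_k$ and whose first two letters span $\langle q_H,\ell\rangle$. They belong to $S_W$, and their first two letters form a non-zero symbol of weight two. By Lemma~\ref{lem:first}, this symbol has a first letter $q_K\neq q_H$. Then $K\in\cT_W$ and $\langle q_H,\ell\rangle=\langle q_H,q_K\rangle$. By (S3), the tube $K$ is compatible with $H$. This proves the claim.\qedhere
\end{description}
\end{proof}

\subsection{Symbols of wavefunctions}
We recall how functions give rise to symbols. On a ball where the letters in use do not vanish, the functions of weight at most $0$ are the constants, and we put $\cS_0(f)=f$. A function $f$ has weight at most $k$ if $df=\sum_\ell f_\ell\dlog\ell$ with all $f_\ell$ of weight at most $k-1$, and then $\cS_k(f)=\sum_\ell\cS_{k-1}(f_\ell)\otimes\ell$. By Chen's theory of iterated integrals \cite{Chen}, this gives a well-defined linear map $\cS_k$ to symbols of weight $k$, which vanishes on functions of smaller weight.

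Let $\Psi(\alpha)$ be the wavefunction for the measure $\prod_vt_v^{\alpha_v-1}dt_v$. These measures describe power-law cosmologies. The factor of an edge in \eqref{eq:expand} vanishes to first order in $\min(t_v,t_w)\le\sqrt{t_vt_w}$, and every node lies on an edge. So at each point of $C_G$ the function $\Psi(\alpha)$ is holomorphic for $\operatorname{Re}\alpha_v>-1/2$. For $\kappa\in\Z_{\ge0}^V$ let $\psi_\kappa=\partial_\alpha^\kappa\Psi(0)$. In particular, $\psi_0=\psi_G^{\mathrm{dS}}$.

The symbols of these functions are known, see \cite{Hil,ABHJLP,HJLYZ,CFLPZ,MPR}. To have the required properties for all graphs in one place, we derive them by the method of differential equations developed in \cite{ABHJLP,HJLYZ}.

\begin{proposition}\label{prop:existence}
Let $k=n+|\kappa|$. Near $z_0$ the function $\psi_\kappa$ has weight at most $k$, and $S=\cS_k(\psi_\kappa)$ has the following properties.
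\begin{enumerate}
\item[(i)] It satisfies \textup{(S1)--(S3)}, its letters lie in $\cA_G$, and its words have rank at most $n$.
\item[(ii)] In each of its words $a_{U_1}\otimes\dots\otimes a_{U_k}$, every $U_i$ contains a node, and any two $U_i$ are nested or disjoint.
\item[(iii)] The component $S_{W_0}$ is a non-zero multiple of $\cS_k\big(\prod_v(\log a_v)^{\kappa_v+1}\big)$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $Q$ be a finite poset, and let $Z_Q$ be the open cone of those $\zeta\in\R^Q$ whose sum over every non-empty upper set is positive. For $\zeta\in Z_Q$ and positive $\alpha\in\R^Q$ put
\[
J_Q(\zeta;\alpha)=\int\prod_{v\in Q}t_v^{\alpha_v-1}e^{-\zeta_vt_v}\,dt_v,
\]
where we integrate over the positive $t$ with $t_u<t_v$ for $u<v$. For a cover relation $u\lessdot v$ let $Q/uv$ be the poset in which $u$ and $v$ are merged. The new element has the parameters $\zeta_u+\zeta_v$ and $\alpha_u+\alpha_v$. The operators $\zeta_v\partial_{\zeta_v}$ and $t_v\partial_{t_v}$ agree on the exponential, so integration by parts in $t_v$ gives
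\[
\zeta_v\partial_{\zeta_v}J_Q=-\alpha_vJ_Q+\sum_{v\lessdot w}J_{Q/vw}-\sum_{u\lessdot v}J_{Q/uv}.
\]

Now let $\alpha=\varepsilon c$ with fixed positive $c$. On the region $t_1<\dots<t_p$ of a linear extension, the substitution $t_i=t_pu_i\cdots u_{p-1}$ turns the integral into
\[
\Gamma(|\alpha|)\int_{[0,1]^{p-1}}\prod_{j<p}u_j^{\alpha_1+\dots+\alpha_j-1}\Big(\sum_{i\le p}\zeta_iu_i\cdots u_{p-1}\Big)^{-|\alpha|}du .
\]
The sum in brackets is positive on the closed cube. So the Gamma factor and each $u_j$ contribute at most a simple pole at $\varepsilon=0$. Hence $\varepsilon^{|Q|}J_Q=\sum_{j\ge0}\varepsilon^jJ_{Q,j}$ with coefficients analytic on $Z_Q$. By the differential equation, $J_{Q,0}$ is constant and
\begin{equation}\label{eq:recursion}
dJ_{Q,j}=-J_{Q,j-1}\sum_vc_v\dlog\zeta_v+\sum_{u\lessdot v}J_{Q/uv,j-1}\,(\dlog\zeta_u-\dlog\zeta_v).
\end{equation}
Thus $J_{Q,j}$ has weight at most $j$. In particular, $\zeta_v\partial_{\zeta_v}J_{Q,1}$ is constant. If $v$ is not maximal, then $\zeta_v$ has a zero in $Z_Q$, so this constant is zero. By \eqref{eq:recursion}, the letters of a word of $\cS_k(J_{Q,k})$ are therefore the sums of the $\zeta_v$ over sets $I_1,\dots,I_k\subseteq Q$ of the following kind. Each $I_j$ is an element of an iterated contraction of $Q$, these contractions become coarser from right to left, and $I_1$ is a maximal element of its contraction. So the $I_j$ are pairwise nested or disjoint, and $I_1$ is an upper set of $Q$.

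We apply this to \eqref{eq:expand}. Given $A\subseteq E$ and generic $t$, orient every edge of $A$ from its end with smaller $t$ to its end with larger $t$. This acyclic orientation generates a poset $Q$ on $V$. For $I\subseteq V$ let $B(I)$ consist of $I$ and the edges of $A$ with tail in $I$, and put $\zeta_v=a_{B(\{v\})}$. Then $\ell_{A,t}=\sum_v\zeta_vt_v$, and all $\zeta_v$ are positive near $z_0$. Hence $\Psi(\alpha)=\sum(-1)^{m-|A|}J_Q$, where we sum over $A$ and the acyclic orientations of $(V,A)$. Comparing coefficients in $\varepsilon$ gives
\begin{equation}\label{eq:taylor}
\sum_{|\kappa|=k-n}\frac{c^\kappa}{\kappa!}\,\psi_\kappa=\sum(-1)^{m-|A|}J_{Q,k}.
\end{equation}
As $c$ is arbitrary, each $\psi_\kappa$ is a linear combination of functions $J_{Q,k}$. So it has weight at most $k$, and every word of $S$ has the form $a_{B(I_1)}\otimes\dots\otimes a_{B(I_k)}$ as above.

Each $I_j$ is connected in $(V,A)$, so the letters lie in $\cA_G$. They lie in the span of the $n$ forms $\zeta_v$, which bounds the rank. The sets $B(I_j)$ are nested or disjoint, which gives (ii), and (S3) follows by Lemma~\ref{lem:plane}. Since $I_1$ is an upper set, both ends of every edge in $B(I_1)$ lie in $I_1$. So $B(I_1)$ is a tube, which is (S1). No letter vanishes at $z_0$, so we may restrict the recursive definition of $\cS_k$ to $y_e=0$. The restriction of $\psi_\kappa$ is zero, and (S2) follows.

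Finally, for $A\ne\emptyset$ the forms $\zeta_v$ span an $n$-dimensional space different from $W_0$. So only $A=\emptyset$ contributes to the component $W_0$, and there $\varepsilon^nJ_Q=\prod_vc_v^{-1}\Gamma(1+\varepsilon c_v)\,a_v^{-\varepsilon c_v}$. The component $W_0$ of the symbol of \eqref{eq:taylor} is therefore the symbol of
\[
(-1)^{m+k}\sum_{|\kappa|=k-n}c^\kappa\prod_v\frac{(\log a_v)^{\kappa_v+1}}{(\kappa_v+1)!}.
\]
Comparing the coefficients of $c^\kappa$ proves (iii).
\end{proof}

\subsection{Counting solutions}
\begin{theorem}\label{thm:symbol}
Consider the symbols in the alphabet $\cA_G$ which satisfy \textup{(S1)--(S3)}.
\begin{enumerate}
\item[(i)] In weight $n$ they are exactly the scalar multiples of the symbol of $\psi^{\mathrm{dS}}_G$.
\item[(ii)] In weight $k\ge n$, those whose words have rank at most $n$ form a space of dimension $\binom{k-1}{n-1}$. A basis is given by the symbols of the $\psi_\kappa$ with $|\kappa|=k-n$.
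\end{enumerate}
\end{theorem}
\begin{proof}
A word of length $n$ has rank at most $n$, so (i) is a special case of (ii). By Theorem~\ref{thm:general}, the linear map $S\mapsto S_{W_0}$ is injective on the space in (ii). The only letters of $\cA_G$ in $W_0$ are the $a_v$. They are linearly independent, so for words in these letters \eqref{eq:integrable} says that the coefficients are invariant under permuting the positions. Every word of $S_{W_0}$ contains all $a_v$. Thus $S_{W_0}$ lies in the span of the symbols of the monomials $\prod_v(\log a_v)^{\kappa_v+1}$ with $|\kappa|=k-n$. These $\binom{k-1}{n-1}$ symbols are linearly independent. By Proposition~\ref{prop:existence} they are, up to non-zero scalars, the images of the symbols of the $\psi_\kappa$.
\end{proof}

Together with Proposition~\ref{prop:existence}~(ii), this answers the question in \cite[Section 3.5]{PSSVW}. The reflection symmetry imposed there is not needed.

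\begin{corollary}
Let $G$ be a tree, and let $S$ be a symbol of weight $n$ in the alphabet $\cA_G$ which satisfies \textup{(S1)} and \textup{(S2)}. Then no letter $y_e$ occurs in $S$, and any two letters of a word of $S$ correspond to nested or disjoint sets. In particular, for paths $S$ satisfies cluster adjacency.
\end{corollary}

\begin{example}
Uniqueness requires some restriction on the alphabet. With the notation of Example~\ref{ex:edge}, and with quotients expanded as differences of letters, consider
\[
\frac ac\otimes\frac{2a-c}{c}-\frac bc\otimes\frac{2b-c}{c}+\frac ab\otimes\frac{a+b}{a-b}.
\]
Each summand depends on a single ratio and is therefore integrable. The sum vanishes for $c=a+b$, so it satisfies (S1) and (S2). On the other hand, the proof of Theorem~\ref{thm:symbol} applies to every alphabet containing $\cA_G$ which has no further letters in $W_0$.
\end{example}

\section{Time integrals}\label{sec:time}
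In this section we drop all assumptions on the degree or the weight. A smooth function $f$ on $(0,\infty)^k$ is \emph{completely monotone} if $(-1)^{|\beta|}\partial^\beta f\ge0$ for all multi-indices $\beta$. By the Bernstein--Hausdorff--Widder--Choquet theorem, these are exactly the Laplace transforms of positive measures on $[0,\infty)^k$ which converge on $(0,\infty)^k$; see \cite[Section 2]{SS}. Call a signed Radon measure $\lambda$ on $(0,\infty)^V$ \emph{admissible} if $\int e^{-\delta\sum_vt_v}\,d|\lambda|<\infty$ for all $\delta>0$.

\begin{theorem}\label{thm:time}
A real function $\Phi$ on $C_G$ equals $\Psi_\lambda$ for an admissible measure $\lambda$ if and only if it satisfies both of the following conditions.
\begin{enumerate}
\item[(i)] It is a finite linear combination of functions $f_j(q_H:H\in\cT_j)$, where $f_j$ is completely monotone and $\cT_j$ is a set of at most $n$ tubes. If $G$ is not a tree, the tubes in each $\cT_j$ are pairwise compatible.
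\item[(ii)] It vanishes on $y_e=0$ for every edge $e$.
\end{enumerate}
In this case $\lambda$ is unique.
\end{theorem}
\begin{proof}
The function $\Psi_\lambda$ satisfies (ii). For (i) we may assume that $\lambda$ is positive. In each term of \eqref{eq:expand} split the domain of integration according to the set $\cN(A,t)$ of Proposition~\ref{prop:expand}, and push $\lambda$ forward along $t\mapsto(s_H)$. The resulting Laplace transforms converge for all positive arguments, because $\sum_vt_v\le n\sum_Hs_H$.

Now let $\Phi$ satisfy (i). We write real linear forms as $\ell=\sum_{i\in V\sqcup E}t_ia_i$. Pushing the measure of $f_j$ forward along $s\mapsto\sum_Hs_Hq_H$, we obtain
\[
\Phi(z)=\int e^{-\ell(z-z_0)}\,d\nu(\ell)
\]
for a finite signed measure $\nu$, in which the factor $e^{-\ell(z_0)}$ has been absorbed. It is carried by the union $X$ of the cones spanned by the energies of the sets $\cT_j$. On $X$ we have $t_e\le\min(t_v,t_w)$ for every edge $e=\{v,w\}$, since this holds for each energy. The function $\Phi$ extends holomorphically to $C_G+i\R^{n+m}$, and $\xi\mapsto\Phi(z_0+i\xi)$ is the Fourier transform of $\nu$. Hence $\Phi$ determines $\nu$.

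Let $O$ be the cone on which all $t_e$ are zero and all $t_v$ are positive. For $\Phi=\Psi_\lambda$, equation \eqref{eq:expand} shows that $\nu|_O=(-1)^me^{-\sum_vt_v}\lambda$. This proves that $\lambda$ is unique. For general $\Phi$ the same formula defines a measure $\lambda$, which is admissible because the Laplace integrals converge absolutely at the points $\delta z_0$. After subtracting $\Psi_\lambda$ we may assume that $\nu|_O=0$. It remains to show that (ii) then forces $\nu=0$.

Let $\pi_e$ be the projection which forgets $t_e$. By (ii) and analytic continuation, $\Phi(z_0+i\xi)=0$ whenever $y_e(\xi)=0$. This means that $(\pi_e)_*\nu=0$. Put $N_e=\{t_e<\min(t_v,t_w)\}$. On $X\setminus N_e$ the coordinate $t_e$ is a continuous function of the others. So a non-zero measure on $X$ whose image under $\pi_e$ is zero has a non-zero restriction to $N_e$. Moreover, $N_e$ does not involve $t_f$ for an edge $f\ne e$, so restriction to $N_e$ preserves the vanishing of the image under $\pi_f$. Going through the edges one at a time, we see that $\nu\neq0$ implies $\nu|_N\neq0$, where $N=\bigcap_eN_e$.

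Suppose that the cone of $\cT_j$ meets $N$. Then for every edge $e$ and each end $v$ of $e$, some member of $\cT_j$ contains $v$ but not $e$. So $\cT_j$ is separating, and $\cT_j=\cT_0$ by Proposition~\ref{prop:small}. Hence $X\cap N\subseteq O$. It follows that $\nu|_N=0$, and so $\nu=0$.
\end{proof}

\begin{example}
The additional hypothesis for graphs which are not trees cannot be omitted in any of the three settings. Let $G$ be the cycle with $n\ge2$ nodes. Deleting an edge $e$ gives a tube with energy $q_{G-e}=q_G+2y_e$, so the functions
\[
\prod_{e\in E}\Big(\frac1{q_G}-\frac1{q_{G-e}}\Big)\qquad\text{and}\qquad\prod_{e\in E}\log\frac{q_{G-e}}{q_G}
\]
vanish in all soft limits. The first satisfies all other conditions of Theorems~\ref{thm:flat} and~\ref{thm:time}, and the symbol of the second satisfies all other conditions of Theorem~\ref{thm:symbol}~(i). Neither involves the energy of a single node, so neither is a wavefunction. This accounts for the different behavior of paths and cycles observed in \cite{PSSVW}.
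\end{example}

\end{document}
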